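\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{construction}{Construction}
\newtheorem*{regime}{Linear regime}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\cpct}{cap}
\DeclareMathOperator{\red}{red}

\begin{document}
\title{Optimal Reconstruction Codes for a Linear Number of Uniform Tandem-Duplication Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest code of length $n$ whose words are determined by $N+1$ distinct reads, each affected by $t$ tandem duplications of length $k$. For $t$ linear and $N$ exponential in $n$, Yehezkeally and Schwartz gave lower bounds on the capacity. We determine the capacity exactly outside an explicit bounded region of parameters, and there we give an explicit code whose size is optimal up to a factor $1+O(1/n)$. This covers every number of reads when $t/n$ tends to a limit of at least $1/k$. For every limit of $t/n$, it also gives the exact threshold on the number of reads for full rate. The code is not optimal everywhere, and our condition for its optimality is asymptotically tight as $k$ grows. For arbitrary $N$ and $t$, we find the optimal redundancy up to a constant factor.
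\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} kept in the DNA of a living organism is copied along with the organism, and it mutates in the process. One such mutation is tandem duplication, which inserts a copy of a substring next to the original. In the uniform model all duplicated substrings have the same length $k$.

Codes for a single read of this channel go back to Levenshtein \cite{Lev65}, who treated the binary case with $k=1$. Jain \emph{et al.} \cite{JFSB} found the optimal codes correcting any number of duplications. These contain one word for each duplication root, and have rate $\log_q\lambda<1$ for an explicit algebraic number $\lambda$. They also related the correction of $t$ duplications to codes in the Manhattan metric. For fixed $t$, the optimal redundancy is $t\log_q n+O(1)$ \cite{KT,LJW}. For $t$ linear in $n$, Gilbert--Varshamov bounds for the relevant Manhattan-metric codes were computed in \cite{GDKK}, and the optimal rate is not known in general.

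Since the organism supplies many mutated copies, Yehezkeally and Schwartz \cite{YS} proposed to use Levenshtein's reconstruction model \cite{Lev01}, in which the decoder sees $N+1$ distinct outputs. They considered two regimes. In the first, $t$ is fixed and $N=o(n)$, and they obtained redundancy $(t-1)\log_q n+O(1)$. In the second, $t=\beta n$ and $N$ is exponential in $n$. There they showed that rates above $\log_q\lambda$, and even rate $1$, are achievable when $(\log N)/n$ exceeds a suitable multiple of $\sqrt\beta$. Later work addressed list decoding for fixed $t$ \cite{YS21}, and the number of reads needed without coding when both sticky insertions and sticky deletions occur \cite{PCCV}. To our knowledge, no converse has been given in the second regime.

In this paper we prove such a converse, together with a matching construction. Write $N=e^{\alpha n}$ and $t=\beta n$, and define $\mu_0$ by
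\[
(\mu_0+\beta)\ln(\mu_0+\beta)-\mu_0\ln\mu_0-\beta\ln\beta=\alpha .
\]
Our main result, Theorem~\ref{th:main}, shows that the capacity equals
\begin{equation}\label{eq:intro}
\max\bigl\{\log_q\lambda,\ H_q\bigl(\min\{\mu_0,1-1/q\}\bigr)\bigr\},
\end{equation}
where $H_q$ is the $q$-ary entropy function, whenever $\beta$ exceeds an explicit threshold. It also gives the optimal code size up to a factor $1+O(1/n)$. The threshold is always below $1/k$, is $O(q^{-k/2})$ as $k$ grows, and tends to $0$ as \eqref{eq:intro} tends to $1$. In particular, for every $\beta$, the capacity is $1$ if and only if $\mu_0\ge1-1/q$.

It is natural to ask whether \eqref{eq:intro} holds for all $\alpha$ and $\beta$. We show that it does not, and that our threshold is asymptotically tight as $k\to\infty$. We do not determine the exact capacity in the bounded region that remains. We do, however, find the optimal redundancy up to a constant factor for all $N$ and $t$.

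Section~\ref{sec:prelim} fixes notation and recalls the structure of descendant cones. Section~\ref{sec:codes} gives the construction, finite-length bounds, and estimates of the required minimal distance. Section~\ref{sec:cap} contains the main results, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Fix integers $q\ge2$ and $k\ge1$. Throughout, $n>k$ is the code length, $L\eqdef n-k$, and $\theta\eqdef1-1/q$. We let $\N$ include $0$.

A \emph{tandem duplication} replaces a word $x'zx''$ over $\Z_q$, where $|z|=k$, by $x'zzx''$. We write $D^t(x)$ for the set of words obtained from $x$ by exactly $t$ duplications, and call them its \emph{$t$-descendants}. A word of length at least $k$ is a \emph{root} if it cannot be obtained by a duplication from another word.

For $x\in\Z_q^{k+\ell}$, let $\bar x\in\Z_q^\ell$ be given by $\bar x_i=x_{i+k}-x_i$. The \emph{weight} of $x$ will always mean the Hamming weight of $\bar x$. Since $x$ is determined by $\bar x$ and its first $k$ symbols, the number of words of length $k+\ell$ and weight $m$ is
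\[
B(\ell,m)\eqdef q^k\binom{\ell}{m}(q-1)^m ,
\]
which we take to be $0$ if $\ell<m$. We put $V(m)\eqdef\sum_{i\le m}B(L,i)$.

A duplication in $x$ inserts $0^k$ into $\bar x$, and so preserves the weight. If $x$ has weight $m$, then $\bar x$ has $m+1$ possibly empty runs of zeros, of lengths $s_0,\dots,s_m$. We put $\psi(x)\eqdef(\lfloor s_i/k\rfloor)_{i=0}^m$. The simplex $\Delta^m_r\eqdef\{\bv\in\N^{m+1}:\|\bv\|_1=r\}$ has size
\[
S(m,r)\eqdef\binom{m+r}{m},
\]
and we set $S(m,r)=0$ for $r<0$. The following facts are known.

\begin{lemma}[{\cite{JFSB}, \cite[Secs.~II, III]{YS}}]\label{lem:known}
Every word of length at least $k$ descends from a unique root. If $x$ is a root of weight $m$, then $\psi$ maps $D^r(x)$ bijectively onto $\Delta^m_r$. For $y,y'\in D^r(x)$,
\[
|D^t(y)\cap D^t(y')|=S\bigl(m,t-d(y,y')\bigr),
\]
where $d(y,y')\eqdef\frac12\|\psi(y)-\psi(y')\|_1$.
\end{lemma}

Words with different roots have no common descendant, and we set their distance to $\infty$. For $\bv,\bv'\in\Delta^m_r$, the distance $\frac12\|\bv-\bv'\|_1$ is the sum of the positive entries of $\bv-\bv'$.

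Let $J_m$ be the number of roots of weight $m$ that have a descendant of length $n$, and let $J\eqdef\sum_mJ_m$. A word $x$ is a root precisely when $\bar x$ avoids $0^k$. Hence \cite{JFSB}
\[
\frac1n\ln J\to\Lambda\eqdef\ln\lambda,\quad\text{where}\quad (q-1)\sum_{i=1}^k\lambda^{-i}=1
\]
and $1\le\lambda<q$. We have $\lambda=1$ only for $(q,k)=(2,1)$.

\section{Reconstruction Codes}\label{sec:codes}

\begin{definition}[\cite{YS}]
Let $N,t\ge1$. A set $C\subseteq\Z_q^n$ is an \emph{$(N,t,k)_q$-UTR code} if $|D^t(c)\cap D^t(c')|\le N$ for all distinct $c,c'\in C$. We denote the largest size of such a code by $A=A(n,N,t)$.
\end{definition}

\subsection{Size of reconstruction codes}

Define
\[
h(m)\eqdef\min\{h\in\N: S(m,t-1-h)\le N\}.
\]
This function is nondecreasing in $m$, with $h(0)=0$ and $h(m)\le t-1$. Let $A_m(h)$ be the largest size of a set of words of length $n$ and weight $m$ whose pairwise distances exceed $h$. By Lemma~\ref{lem:known}, as observed in \cite{YS},
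\begin{equation}\label{eq:sum}
A=\sum_{m=0}^L A_m\bigl(h(m)\bigr).
\end{equation}

Words of low weight need no coding at all, which suggests the following extension of the code of \cite{JFSB}.

\begin{construction}
Let $m_0$ be the largest $m\le L$ with $h(m)=0$. The code $C_0$ contains every word of length $n$ and weight at most $m_0$. It also contains one descendant of length $n$ of each root of weight greater than $m_0$ that has such a descendant.
\end{construction}

This is an $(N,t,k)_q$-UTR code of size $V(m_0)+\sum_{m>m_0}J_m$. Therefore
\begin{gather}
\max\{V(m_0),J\}\le|C_0|\le V(m_0)+J,\label{eq:C0}\\
A-|C_0|=\sum_{m>m_0}\bigl(A_m(h(m))-J_m\bigr).\label{eq:excess}
\end{gather}

We bound the terms of \eqref{eq:excess} by a packing argument that mixes deletions and insertions, an idea taken from \cite{Lev65,KT}. The form below interpolates between a Singleton bound ($j=0$) and the sphere-packing bound ($j=h$), and it does not require the words to be typical.

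\begin{lemma}\label{lem:upper}
For $0\le j\le h$,
\[
A_m(h)\le J_m+\frac{B\bigl(L-k(h-2j),m\bigr)}{S(m,j)} .
\]
If $j=h$, the term $J_m$ may be omitted.
\end{lemma}
\begin{IEEEproof}
Identify the codewords having a given root with vectors in $\Delta^m_r$. If $r\le h$ there is at most one of them, and $J_m$ accounts for all such roots.

If $r\ge h-j$, choose for each codeword $\bv$ a vector $\be_{\bv}\in\Delta^m_{h-j}$ with $\be_\bv\le\bv$ coordinatewise. We claim that the sets $\bv-\be_\bv+\Delta^m_j$ are pairwise disjoint. Indeed, if $\bv-\be_\bv+\be=\bv'-\be_{\bv'}+\be'$, then $\bv-\bv'\le\be_\bv+\be'$. So $\bv$ and $\bv'$ are at distance at most $h$, and are equal.

Each of these sets represents $S(m,j)$ words of length $n-k(h-2j)$ and weight $m$ with the given root. Summing over roots proves the bound. For $j=h$, this argument applies to every root.
\end{IEEEproof}

For lower bounds we use a greedy argument and a standard power-sum construction (compare \cite{Lev65,DA,KT}).

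\begin{lemma}\label{lem:lower}
\begin{enumerate}
\item $A_m(h)\ge B(L,m)/S(n,h)^2$.
\item If $m\ge1$, $y=(1-m/L)^k$ and $R=\lfloor2(m+1)y/(1-y)\rfloor$, then
\[
A_m(h)\ge\frac{B(L,m)}{2S(R,h)S(m,h)}.
\]
\item If $h\le n$, then $A_m(h)\ge B(L,m)/(2n)^h$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A vector within distance $h$ of $\bv\in\Delta^m_r$ has the form $\bv-\be+\be'$, with $\be,\be'\in\N^{m+1}$, $\be\le\bv$ and $\|\be\|_1=\|\be'\|_1\le h$. There are at most $\sum_{j\le h}\binom rj\le S(r,h)$ choices of $\be$, and then at most $S(m,h)$ choices of $\be'$. Since $r,m\le n$, greedy selection gives part 1.

For a uniformly random word of weight $m$, a given run of zeros has length at least $s$ with probability $\binom{L-s}{m}/\binom Lm\le(1-m/L)^s$. Thus the mean of $r=\|\psi(x)\|_1$ is at most $(m+1)\sum_{i\ge1}y^i$. By Markov's inequality, at least half of the words have $r\le R$. Greedy selection among them gives part 2.

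For part 3, take a prime $n<p\le2n$, and classify each $\Delta^m_r$ by the residues $\sum_i v_i\,i^j\bmod p$, for $1\le j\le h$. Suppose two vectors in one class are at distance $d\le h$. The positive and negative parts of their difference are multisets of size $d<p$ in $\Z_p$ with the same first $d$ power sums. By Newton's identities they coincide, so $d=0$. Take the largest class for each root.
\end{IEEEproof}

\subsection{Minimal distance of reconstruction codes}

We now specialize to the second regime of \cite{YS}, measuring $\alpha$ in nats rather than bits.

\begin{regime}
$t/n\to\beta$ and $(\ln N)/n\to\alpha$, for constants $\alpha,\beta>0$.
\end{regime}

Let
\[
G(\mu,s)\eqdef(\mu+s)\ln(\mu+s)-\mu\ln\mu-s\ln s .
\]
Then $\partial_\mu G=\ln(1+s/\mu)$ and $\partial_sG=\ln(1+\mu/s)$. By Stirling's formula, uniformly for $m,s=O(n)$,
\begin{equation}\label{eq:stirling}
\ln S(m,s)=nG(m/n,s/n)+O(\ln n).
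\end{equation}

Define $\mu_0>0$ by $G(\mu_0,\beta)=\alpha$. Set $\delta(\mu)=0$ for $\mu\le\mu_0$, and for $\mu>\mu_0$ define $\delta(\mu)\in(0,\beta)$ by $G(\mu,\beta-\delta(\mu))=\alpha$. For $\mu>\mu_0$, implicit differentiation gives
\begin{equation}\label{eq:slope}
\delta'(\mu)=\omega\Bigl(\frac{\mu}{\beta-\delta(\mu)}\Bigr),\qquad
\omega(v)\eqdef\frac{\ln(1+1/v)}{\ln(1+v)} .
\end{equation}
The function $\omega$ is a decreasing bijection of $(0,\infty)$ onto itself.

\begin{lemma}\label{lem:dist}
In the linear regime:
\begin{enumerate}
\item $m_0/n\to\min\{\mu_0,1\}$, and $h(m)/n=\delta(m/n)+o(1)$ uniformly in $m\le L$.
\item There is $c>0$ such that, for large $n$, we have $h(m)\ge c(m-m_0)$ whenever $m_0<m\le L$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $s=t-1-h(m)$. This is the largest integer $s\le t-1$ with $S(m,s)\le N$.

The limit of $m_0/n$ follows from \eqref{eq:stirling}, since $G(\cdot,\beta)$ is continuous and strictly increasing. For $\mu\ge\frac12\min\{\mu_0,1\}$ and second argument at most $2\beta$, the derivative $\partial_sG$ is bounded away from $0$. So \eqref{eq:stirling} gives $s/n=\beta-\delta(m/n)+o(1)$ uniformly in this range. For smaller weights, both $h$ and $\delta$ vanish once $n$ is large.

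For part 2, if $s<t/2$ then $h(m)\ge\beta n/3\ge(\beta/3)(m-m_0)$. Otherwise $s\ge\beta n/3$. Dividing the inequality $S(m,s)\le N<S(m_0+1,t-1)$ by $S(m_0+1,s)$ gives
\[
\prod_{i=m_0+2}^{m}\Bigl(1+\frac si\Bigr)<\prod_{i=s+1}^{t-1}\Bigl(1+\frac{m_0+1}i\Bigr).
\]
Hence $(1+\beta/3)^{m-m_0-1}<(1+3/\beta)^{h(m)}$. Together with $h(m)\ge1$, this proves the claim.
\end{IEEEproof}

\section{Capacity of Reconstruction Codes}\label{sec:cap}

\begin{definition}
The \emph{capacity} in the linear regime is
\[
\cpct(\alpha,\beta)\eqdef\limsup_{n\to\infty}\frac1n\log_qA(n,N,t).
\]
\end{definition}

All our bounds hold for every choice of the sequences $N$ and $t$, and the lower bounds hold for the limit inferior as well.

For $0<u\le\theta$, put
\begin{gather*}
a(u)\eqdef\ln\frac{(q-1)(1-u)}{u},\qquad g(u)\eqdef\ln\frac1{1-u},\\
H(u)\eqdef g(u)+u\,a(u).
\end{gather*}
Thus $H$ is the $q$-ary entropy function in nats, and $H(0)=0$. For $u>\theta$, extend all three functions by their values at $\theta$, namely $a=0$ and $g=H=\ln q$. Then $H$ is continuously differentiable on $(0,\infty)$, with $H'=a$.

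Let $F(\ell,\mu)\eqdef\ell H(\mu/\ell)$ for $\ell>0$, and $F(\ell,\mu)\eqdef0$ for $\ell\le0$. The function $F$ is continuous, and $B(\ell,m)\le q^ke^{F(\ell,m)}$. For $\ell,\mu>0$,
\begin{equation}\label{eq:dF}
\partial_\mu F=a(\mu/\ell),\qquad\partial_\ell F=g(\mu/\ell).
\end{equation}

By \eqref{eq:C0} and Lemma~\ref{lem:dist},
\[
\frac1n\ln|C_0|\to\eta\eqdef\max\{\Lambda,H(\mu_0)\}>0 .
\]
Note that $\eta/\ln q$ is the quantity \eqref{eq:intro}. We compare $\eta$ with
\[
f(\mu)\eqdef F\bigl(1-k\delta(\mu),\mu\bigr).
\]

\begin{lemma}\label{lem:bounds}
We have
\[
\cpct(\alpha,\beta)\ln q\le\max\Bigl\{\Lambda,\max_{0\le\mu\le1}f(\mu)\Bigr\}.
\]
Moreover, for $0<\mu\le\theta$, with $y=(1-\mu)^k$ and $\rho=2\mu y/(1-y)$,
\[
\cpct(\alpha,\beta)\ln q\ge H(\mu)-G(\mu,\delta(\mu))-G(\rho,\delta(\mu)).
\]
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{lem:upper} with $j=0$ and Lemma~\ref{lem:dist} give, uniformly in $m$,
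\begin{equation}\label{eq:far}
A_m(h(m))-J_m\le e^{nf(m/n)+o(n)} .
\end{equation}
Summing over $m$ proves the upper bound. The lower bound follows from Lemma~\ref{lem:lower}(2) with $m=\lfloor\mu n\rfloor$, together with \eqref{eq:stirling}.
\end{IEEEproof}

When $f$ stays strictly below $\eta$ to the right of $\mu_0$, we obtain much more than the capacity.

\begin{lemma}\label{lem:sharp}
If $f(\mu)<\eta$ for all $\mu_0<\mu\le1$, then $A=(1+O(1/n))|C_0|$.
\end{lemma}
\begin{IEEEproof}
If $\mu_0>\theta$, then $C_0$ contains all but an exponentially small fraction of $\Z_q^n$. So assume $\mu_0\le\theta$, and let $0<\epsilon\le1/(2q)$ be a constant to be chosen. By compactness and \eqref{eq:far}, the terms of \eqref{eq:excess} with $m>m_0+\epsilon n$ have a sum that is exponentially smaller than $|C_0|$.

Now let $m=m_0+i$ with $1\le i\le\epsilon n$, and put $j=\lceil ci\rceil$, where $c$ is the constant of Lemma~\ref{lem:dist}. Then $j\le h(m)$. For large $n$ we have $m_0\ge\mu_0n/2$ and $L-m\ge L/(3q)$, so
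\begin{align*}
B(L+kj,m)&\le(3q)^{kj}B(L,m),\\
B(L,m)&\le(2q/\mu_0)^{i}B(L,m_0),\\
S(m,j)&\ge(m/j)^j\ge\bigl(\mu_0n/(2j)\bigr)^j .
\end{align*}
Since $i\le j/c$, the sphere-packing case of Lemma~\ref{lem:upper} gives
\[
A_m(h(m))\le A_m(j)\le B(L,m_0)\,(\Gamma j/n)^j,
\]
where $\Gamma$ is a constant independent of $\epsilon$.

Choose $\epsilon$ with $\Gamma c\epsilon<1/2$. For large $n$ we then have $\Gamma j/n\le1/2$, so $(\Gamma j/n)^j\le(\Gamma/n)\,j2^{1-j}$. Each $j$ arises from at most $1+1/c$ values of $i$. The remaining terms of \eqref{eq:excess} therefore sum to $O(B(L,m_0)/n)$, and $B(L,m_0)\le|C_0|$.
\end{IEEEproof}

To verify the hypothesis of Lemma~\ref{lem:sharp}, we compare the slope of $\delta$ with the slope of the level curves of $F$. For $0<u<\theta$, define $b(u)>0$ by
\[
\omega\Bigl(\frac u{b(u)}\Bigr)=\kappa(u)\eqdef\frac{a(u)}{k\,g(u)} .
\]
The function $b$ is continuous, and $b(u)\to0$ as $u\to\theta$.

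\begin{lemma}\label{lem:b}
If $0<u<\theta$ and $H(u)\ge\Lambda$, then $b(u)<1/k$.
\end{lemma}
\begin{IEEEproof}
Write $a=a(u)$, $g=g(u)$, $z=1-u$ and $w=z^{-k}-1$. Then $w>ku$ and $kg=\ln(1+w)$. Put $W=(q-1)\sum_{i=1}^kz^i$, so that
\[
\ln W=a-\ln(1+1/w).
\]
The distribution $p_i=(q-1)z^i/W$ on $\{1,\dots,k\}$ has mean $M=1/u-k/w$. By the definition of $\lambda$ and Jensen's inequality,
\[
\frac1W=\sum_{i=1}^kp_i(\lambda z)^{-i}\ge(\lambda z)^{-M}.
\]
Therefore
\[
\ln W\le M(\Lambda-g)\le M(H(u)-g)=\Bigl(1-\frac{ku}w\Bigr)a .
\]
Comparing the two expressions for $\ln W$ gives $kua\le w\ln(1+1/w)$, that is, $ku\,\kappa(u)\le w\,\omega(w)$.

The function $v\,\omega(v)$ is strictly decreasing. Indeed, the derivative of its logarithm with respect to $\ln v$ is
\[
1-\frac1{(1+v)\ln(1+1/v)}-\frac v{(1+v)\ln(1+v)},
\]
which is less than $1-\frac v{1+v}-\frac1{1+v}=0$. Since $w>ku$, we obtain $\kappa(u)<\omega(ku)$. Hence $u/b(u)>ku$.
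\end{IEEEproof}

\begin{definition}\label{def:thr}
For $\Lambda\le\eta<\ln q$, let
\[
\beta^*(\eta)\eqdef\sup_{\substack{0<u<\theta\\H(u)\ge\eta}}
\Bigl[\frac1k-\frac{\eta}{H(u)}\Bigl(\frac1k-b(u)\Bigr)\Bigr],
\]
and let $\beta^*(\ln q)\eqdef0$. Also define $\mu_c\in[0,\theta)$ by $H(\mu_c)=\Lambda$, and put $\delta_c\eqdef(1-\log_q\lambda)/k$.
\end{definition}

By Lemma~\ref{lem:b}, $\beta^*$ is nonincreasing and at most $1/k$. For $\eta>0$ it is strictly less than $1/k$, by compactness. Since $b(u)\to0$ as $u\to\theta$, we also have $\beta^*(\eta)\to0$ as $\eta\to\ln q$. We can now state the main result.

\begin{theorem}\label{th:main}
In the linear regime, let $\eta=\max\{\Lambda,H(\mu_0)\}$. Suppose that
\begin{enumerate}
\item $\beta>\beta^*(\eta)$, which holds for every $\alpha$ if $\beta\ge1/k$; or
\item $\beta>\delta_c$ and $\alpha<G(\mu_c,\beta-\delta_c)$.
\end{enumerate}
Then
\[
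A(n,N,t)=\bigl(1+O(1/n)\bigr)|C_0|,\qquad\cpct(\alpha,\beta)=\frac\eta{\ln q}.
\]
\end{theorem}
\begin{IEEEproof}
We verify the hypothesis of Lemma~\ref{lem:sharp}.

Assume the first condition, and suppose that $f(\mu_1)\ge\eta$ for some $\mu_1>\mu_0$. Since $f(\mu_0)=H(\mu_0)\le\eta$, the maximum of $f$ on $[\mu_0,\mu_1]$ is attained at some $\mu>\mu_0$. At this point $f(\mu)\ge\eta>0$, so $\ell\eqdef1-k\delta(\mu)\in(0,1)$. Thus $f$ is differentiable at $\mu$, and $f'(\mu)\ge0$.

Put $u=\mu/\ell$ and $s=\beta-\delta(\mu)$. By \eqref{eq:slope} and \eqref{eq:dF},
\[
0\le f'(\mu)=a(u)-k\,g(u)\,\omega(\mu/s).
\]
Hence $u<\theta$ and $\omega(\mu/s)\le\omega(u/b(u))$, which means that $s\le\ell\,b(u)$. Consequently,
\[
\beta=\frac{1-\ell}k+s\le\frac1k-\ell\Bigl(\frac1k-b(u)\Bigr).
\]
From $\ell H(u)=f(\mu)\ge\eta$ we get $H(u)\ge\eta$ and $\ell\ge\eta/H(u)$. In particular $\eta<\ln q$. Lemma~\ref{lem:b} now gives $\beta\le\beta^*(\eta)$, a contradiction.

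Under the second condition we have $\mu_0<\mu_c$, $\eta=\Lambda$ and $\delta(\mu_c)>\delta_c$. For $\mu_0<\mu\le\mu_c$, \eqref{eq:dF} gives $f(\mu)<H(\mu)\le\Lambda$. For $\mu\ge\mu_c$, we have $f(\mu)<(1-k\delta_c)\ln q=\Lambda$.
\end{IEEEproof}

\begin{corollary}\label{cor:one}
For every $\beta>0$, we have $\cpct(\alpha,\beta)=1$ if and only if $\alpha\ge G(\theta,\beta)$. For all $\alpha$ in some interval to the left of $G(\theta,\beta)$, the capacity is $H(\mu_0)/\ln q$.
\end{corollary}
\begin{IEEEproof}
If $\alpha\ge G(\theta,\beta)$, then $\mu_0\ge\theta$ and $\eta=\ln q$. As $\alpha$ increases to $G(\theta,\beta)$, the value $H(\mu_0)$ tends to $\ln q$ from below, and $\beta^*(\eta)\to0$. So Theorem~\ref{th:main} applies on an interval to the left of $G(\theta,\beta)$, and gives capacity less than $1$ there. Finally, $A$ is nondecreasing in $N$.
\end{IEEEproof}

For large $\beta$, no assumption on $N$ is needed.

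\begin{corollary}\label{cor:allN}
Let $(q,k)\ne(2,1)$ and $t/n\to\beta>\beta^*(\Lambda)$. Then $A=(1+O(1/n))|C_0|$, uniformly in $N\ge1$.
\end{corollary}
\begin{IEEEproof}
Otherwise there is a sequence of pairs $(n,N)$ along which $n(A/|C_0|-1)\to\infty$ and $(\ln N)/n\to\alpha\in[0,\infty]$. Theorem~\ref{th:main} excludes $0<\alpha<\infty$. If $\alpha=\infty$, then eventually $C_0=\Z_q^n$. If $\alpha=0$, choose $0<\alpha'<G(\mu_c,\beta)$ and $N'=\lceil e^{\alpha'n}\rceil$. For $N'$, the term $V(m_0)$ in \eqref{eq:C0} is exponentially smaller than $J$. Hence $A(n,N,t)\le A(n,N',t)\le(1+O(1/n))J$, while $|C_0|\ge J$.
\end{IEEEproof}

\begin{example}
Take $q=4$ and $k=2$, so that $\log_q\lambda\approx0.9613$ and $\mu_c\approx0.601$. For $\beta=1/2$, the capacity equals $\log_q\lambda$ up to $\alpha=G(\mu_c,1/2)\approx0.758$. It then equals $H(\mu_0)/\ln4$, and reaches $1$ at $\alpha=G(3/4,1/2)\approx0.841$. Numerically $\beta^*(\Lambda)\approx0.30$, and the same three phases occur for every larger $\beta$.
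\end{example}

The definition of a UTR code permits codewords that have at most $N$ descendants in total, and $C_0$ may contain many of these. For $\mu_0\le\theta$, the capacity in Theorem~\ref{th:main} is unchanged if they are forbidden. Indeed, every word of weight above $m_0$ has more than $N$ $t$-descendants. If $H(\mu_0)<\Lambda$, we discard the words of weight at most $m_0$ from $C_0$.

Otherwise, we use weight $m_0+1$ alone. We have $S(m_0+1,t-1)=O(N)$, and for $s\le t$, lowering $s$ by one multiplies $S(m_0+1,s)$ by a factor bounded away from $1$. Thus $h(m_0+1)=O(1)$, and Lemma~\ref{lem:lower}(1) gives a code of rate $H(\mu_0)/\ln q$.

\subsection{Necessity of the threshold}

Theorem~\ref{th:main} and Corollary~\ref{cor:one} leave open only a subset of the bounded region given by $\beta\le\beta^*(\Lambda)$ and $\alpha<G(\theta,\beta)$. Some such exception is unavoidable.

\begin{theorem}\label{th:fail}
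\begin{enumerate}
\item Fix $0<\mu_0<\theta$ and let $\alpha=G(\mu_0,\beta)$. Then $\cpct(\alpha,\beta)>\eta/\ln q$ for all sufficiently small $\beta$.
\item For $(q,k)=(2,1)$, the equality $\cpct(\alpha,\beta)=\eta/\ln q$ holds for all $\alpha>0$ if and only if $\beta\ge1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Since $\delta(\theta)\le\beta$, the lower bound of Lemma~\ref{lem:bounds} at $\mu=\theta$ tends to $\ln q$ as $\beta\to0$. Meanwhile $\eta<\ln q$ is fixed. This proves part 1.

In part 2, sufficiency follows from Theorem~\ref{th:main}. Let $\beta<1$, and choose $\epsilon>0$ with $1-4\epsilon>\beta$. Take a root of weight $m=\lfloor\epsilon n\rfloor$. Its descendants of length $n$ form $\Delta^m_r$, with $r=L-m$. Let $w=\lfloor\epsilon m\rfloor$.

Two random $w$-subsets of the $m+1$ coordinates share more than $2\epsilon w$ elements with probability $e^{-\Omega(n)}$. Greedy selection therefore gives $e^{\Omega(n)}$ subsets whose pairwise intersections have size at most $2\epsilon w$. For each subset, put $\lfloor r/w\rfloor$ in each of its coordinates, and add the remainder $r-w\lfloor r/w\rfloor$ to the first coordinate of the vector.

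These vectors have pairwise distances at least $(r-w)(1-2\epsilon)$, which exceeds $t$ for large $n$. So the capacity is bounded below by a positive constant independent of $\alpha$, whereas $\eta\to0$ as $\alpha\to0$.
\end{IEEEproof}

For long duplications the two bounds of Lemma~\ref{lem:bounds} agree to first order, even where $C_0$ is not optimal. This locates the true threshold.

\begin{theorem}\label{th:scale}
Fix $q$ and $\xi,\nu>0$. Put $\tau=q^{-k/2}$, $\beta=\nu\tau$, $\mu_0=\theta-\xi\tau$ and $\alpha=G(\mu_0,\beta)$. As $k\to\infty$,
\begin{multline}\label{eq:scale}
q^k\bigl(1-\cpct(\alpha,\beta)\bigr)\ln q\\
\to\min\Bigl\{\theta,\ \min_{0\le\zeta\le\xi}\frac{q\zeta^2+4\nu(\xi-\zeta)}{2\theta}\Bigr\}.
\end{multline}
If $\xi\le\xi_c\eqdef\theta\sqrt{2/q}$, then $\beta^*(\eta)\sim q\xi\tau/2$, and if also $\nu<q\xi/2$, then $\cpct(\alpha,\beta)>\eta/\ln q$ for all large $k$. Moreover,
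\[
\beta^*(\Lambda)\sim\frac{q-1}{\sqrt{2q}}\,q^{-k/2}.
\]
\end{theorem}
\begin{IEEEproof}
Write $K=q^k$. The definition of $\lambda$ gives $\lambda^k(q-\lambda)=q-1$. Since $\lambda$ increases with $k$ and exceeds $1$ for $k\ge2$, the difference $q-\lambda$ decays exponentially. Hence $\lambda^k\sim K$, and
\begin{equation}\label{eq:s1}
K(\ln q-\Lambda)\to\theta .
\end{equation}
Let $\mu=\theta-\zeta\tau$ with $0\le\zeta\le\xi$. The second derivative of $H$ at $\theta$, from the left, is $-q/\theta$. So, uniformly in $\zeta$,
\begin{equation}\label{eq:s2}
K(\ln q-H(\mu))\to\frac{q\zeta^2}{2\theta}.
\end{equation}
On $(\mu_0,\theta]$ we have $\delta'\le\omega(\mu_0/\beta)=o(1)$, so $\delta=o(\beta)$ there. Since $\omega(v)\sim1/(v\ln v)$ as $v\to\infty$, \eqref{eq:slope} then gives $\delta'\sim2\nu\tau/(\theta\ln K)$. Thus, uniformly in $\zeta$,
\begin{equation}\label{eq:s3}
K\,\delta(\mu)\ln K\to\frac{2\nu(\xi-\zeta)}\theta .
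\end{equation}

By \eqref{eq:dF}, $F$ is concave in $\ell>0$. So $f(\mu)\le H(\mu)-k\,g(\mu)\delta(\mu)$ on $[\mu_0,\theta]$, where $k\,g(\mu)\sim\ln K$. To the left of $\mu_0$ we have $f\le H(\mu_0)$, and to the right of $\theta$ we have $f\le\ln q-\delta(\theta)\ln K$. These are the bounds for $\zeta=\xi$ and $\zeta=0$, respectively. By Lemma~\ref{lem:bounds} and \eqref{eq:s1}--\eqref{eq:s3}, the limit inferior of the left side of \eqref{eq:scale} is at least the right side.

For the opposite inequality, $C_0$ attains the minimum of the term $\theta$ and the term with $\zeta=\xi$. Fix $\zeta<\xi$. Then $\delta=\delta(\mu)=\Theta(1/(K\ln K))$, and $\rho=\Theta(1/K)$ in Lemma~\ref{lem:bounds}. Using $G(z,\delta)\le\delta+\delta\ln(1+z/\delta)$, we get
\[
G(\mu,\delta)+G(\rho,\delta)\le\delta\bigl(\ln K+O(\ln\ln K)\bigr).
\]
The lower bound of Lemma~\ref{lem:bounds} now completes the proof of \eqref{eq:scale}.

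If $\xi\le\xi_c$, then $K(\ln q-\eta)\to q\xi^2/(2\theta)$. If also $\nu<q\xi/2$, the choice $\zeta=2\nu/q$ in \eqref{eq:scale} gives a strictly smaller value.

Finally, let $H(u_0)=\eta$, so that $\theta-u_0\sim\xi\tau$. For $u\in[u_0,\theta)$ we have $1-\eta/H(u)=O(\tau^2)$, and $\kappa$ is decreasing on this interval. Therefore
\[
\beta^*(\eta)=(1+o(1))\frac{\theta}{\omega^{-1}(\kappa(u_0))}+O(\tau^2).
\]
Here $\kappa(u_0)\sim q\xi\tau/(\theta\ln K)$, and $1/\omega^{-1}(z)\sim z\ln(1/z)$ as $z\to0$. This gives $\beta^*(\eta)\sim q\xi\tau/2$. The same computation applies to $\beta^*(\Lambda)$, since $\theta-\mu_c\sim\xi_c\tau$ by \eqref{eq:s1} and \eqref{eq:s2}.
\end{IEEEproof}

\subsection{Redundancy for arbitrary parameters}

We now drop all assumptions on $N$ and $t$. Define the optimal redundancy, in nats, by $\red\eqdef\ln(q^n/A)$, and let
\[
\Phi\eqdef\min_{0\le m\le L}\Bigl[\ln\frac{q^n}{V(m)}+\ln S\bigl(n,h(m)\bigr)\Bigr].
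\]
The first term is the cost of restricting the weight to at most $m$. The second measures the cost of the minimal distance that is then still required.

\begin{theorem}\label{th:all}
For every $0<\epsilon<1$ there is $c=c(q,k,\epsilon)>0$ such that, for all $n\ge2k$ and all $N,t\ge1$,
\[
\min\{(1-\epsilon)\Phi,\,cn\}-2\le\red\le\min\{2\Phi,\,n\ln q\}.
\]
Uniformly in $N$, we have $\red=(1+o(1))\Phi+O(1)$ if $t=n^{o(1)}$, and $\red=\Phi+O(1)$ if $t$ is bounded.
\end{theorem}
\begin{IEEEproof}
Let $m$ attain $\Phi$, and put $h=h(m)$. Every weight $i\le m$ has $h(i)\le h$, so Lemma~\ref{lem:lower}(1) gives $A\ge V(m)/S(n,h)^2$. Hence $\red\le2\Phi$. If $t\le n$, then Lemma~\ref{lem:lower}(3) and $S(n,h)\ge(n/h)^h$ give
\[
\red\le\Phi+h\ln(2h).
\]
The last term is $0$ for $h=0$. It is $O(1)$ for bounded $t$, and $o(\ln S(n,h))$ for $t=n^{o(1)}$. This proves all the upper bounds.

For the lower bounds, call a weight $m$ \emph{central} if $|m-\theta L|\le L/(2q)$. By Hoeffding's inequality, at most $2q^ne^{-n/(4q^2)}$ words have a weight that is not central. A central $m$ satisfies $m\ge n/8$ and $L-m\ge L/(2q)$. So for all $j\le h(m)$, the sphere-packing case of Lemma~\ref{lem:upper} gives
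\begin{equation}\label{eq:central}
A_m(h(m))\le\frac{B(L,m)\,\Gamma^j}{S(n,j)},\qquad\Gamma\eqdef8(2q)^k .
\end{equation}

Let $\gamma=(2\Gamma)^{-1/\epsilon}$, so that $S(n,j)^\epsilon\ge(2\Gamma)^j$ for $j\le\gamma n$. Group the central weights by the value $h=h(m)$, and let $m_h$ be the largest weight in a nonempty group. If $h\le\gamma n$, then by \eqref{eq:central} the group contributes to \eqref{eq:sum} at most
\[
\frac{V(m_h)\Gamma^h}{S(n,h)}\le\frac{2^{-h}V(m_h)}{S(n,h)^{1-\epsilon}}\le2^{-h}q^ne^{-(1-\epsilon)\Phi}.
\]
For all the other groups, use \eqref{eq:central} with $j=\lfloor\gamma n\rfloor$. Altogether,
\[
Aq^{-n}\le2e^{-(1-\epsilon)\Phi}+2^{1-\gamma n}+2e^{-n/(4q^2)} .
\]
This proves the general lower bound, since $\ln6<2$.

If $t=n^{o(1)}$, then $\Phi\le t\ln(n+1)=o(n)$, and we let $\epsilon\to0$. If $t$ is bounded, there are at most $t$ groups. Each contributes at most $\Gamma^tq^ne^{-\Phi}$, and so $\red\ge\Phi-O(1)$.
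\end{IEEEproof}

\subsection{Comparison to recent results}

For fixed $t$ and $N=o(n)$, we have $h(m)=t-1$ for all $m\ge N$, and so $\Phi=(t-1)\ln n+O(1)$. Theorem~\ref{th:all} thus recovers the redundancy found in \cite{YS} on the basis of \cite{KT,LJW}. For fixed $t$, the trade-off between distance and number of reads for codes within a typical set was found in \cite{YS21}. Theorem~\ref{th:all} applies to all codes and all $N$, including the values of $N$ for which atypical weights dominate, and it allows $t$ to grow.

In the linear regime, the sufficient condition of \cite{YS} requires $\alpha$ to be of order $\sqrt\beta$ as $\beta\to0$. By Corollary~\ref{cor:one}, the exact threshold for full rate is $G(\theta,\beta)\sim\beta\ln(1/\beta)$. The main theorem of \cite{YS} states that, under its condition, reconstruction codes exceed the rate $\log_q\lambda$. For $\beta>\beta^*(\Lambda)$, Theorem~\ref{th:main} shows that this happens precisely when $\alpha>G(\mu_c,\beta)$, and it determines by how much.

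\section{Conclusion}\label{sec:conc}

Outside a bounded region of the linear regime, an asymptotically optimal reconstruction code consists of all words of low weight, together with one word for each remaining root. This gives the exact capacity there, and the exact threshold for full rate for every $\beta$. In part of the bounded region the code is provably not optimal.

Two problems remain open. The first is the exact capacity in that region. It depends on the rate of Manhattan-metric codes with a small linear distance, for which the Gilbert--Varshamov and packing bounds do not meet. We have determined it only up to a constant factor in the redundancy, and to first order in the limit of Theorem~\ref{th:scale}. The second is the leading constant of $A(n,N,t)$ for fixed $t\ge3$ and $N=o(n)$, where the gap between the bounds of \cite{KT} persists.

\end{document}
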